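\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\nloc}{n_{\mathrm{loc}}}
\newcommand{\ndir}{n_{\mathrm{dir}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Linear independence on small matrices]{Linear independence of noncommutative polynomials on matrices of nearly minimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16R10, 16R30; Secondary 15A03}
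\keywords{Free algebra, local linear dependence, generic matrices, maximal rank}

\begin{abstract}
We determine asymptotically the matrix size needed to detect the linear independence of $r$ noncommutative polynomials of degree at most $d$. The size is $\sqrt r+O(d^3)$ when the values are compared as matrices, and $r+O(d)$ when they are applied to a vector. Uniformly in both parameters, the two sizes have order $\sqrt r+d$ and $r+d$. We also show that evaluation at generic $n\times n$ matrices has maximal rank, up to an error of $6dn$, on every space of polynomials of degree at most $d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\F$ be an infinite field and let $\A=\F\langle x_1,\dots,x_g\rangle$ be a free associative algebra. Linearly independent elements $f_1,\dots,f_r$ of $\A$ can have linearly dependent values at every tuple $A$ of $n\times n$ matrices, with coefficients depending on $A$. They are then called \emph{locally dependent} on $M_n(\F)$. They are called \emph{directionally dependent} if $f_1(A)v,\dots,f_r(A)v$ are dependent for all $A$ and all $v\in\F^n$. The Cayley--Hamilton theorem gives the example $1,x,\dots,x^n$. The Amitsur--Levitzki theorem \cite{AL50}, by which the standard polynomial of degree $2n$ vanishes on $M_n(\F)$, gives an example with $r=1$.

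Both phenomena disappear for large $n$. This local--global principle was found by Camino, Helton, Skelton and Ye \cite{CHSY03} in their study of matrix convexity, and it is a basic tool of free real algebraic geometry. It has been extended to rational functions \cite{Vo18}, interpreted as a Nullstellensatz \cite{Ci18,Vo24}, and used in the study of Waring problems \cite{Br20}.

Bre\v sar and Klep \cite{BK13} gave an algebraic proof, based on Capelli polynomials, together with explicit bounds. They showed that independent polynomials are not locally dependent on $M_n(\F)$ once
\begin{equation}\label{eq:BK}
2n>\deg f_1+\dots+\deg f_r+r-1,
\end{equation}
and they obtained a weaker bound in the directional case. For polynomials of degree $d$, the size in \eqref{eq:BK} has order $rd$. To our knowledge this has remained the best general bound, and the correct order of magnitude has been open in both cases. Much smaller matrices are known to suffice for certain monomials: for $g\ge2$, Klep and \v Spenko \cite{KS16} found $n^2$ words of length $2\lceil\log_g n\rceil$ which are not locally dependent on $M_n(\F)$.

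\subsection{Goal}
For $r,d\ge1$, let $\nloc(r,d)$ be the least $n$ such that no $r$ linearly independent polynomials of degree at most $d$, in any number of variables, are locally dependent on $M_n(\F)$. Define $\ndir(r,d)$ in the same way using directional dependence. Counting dimensions and applying the Amitsur--Levitzki theorem, we have
\begin{equation}\label{eq:lower}
\ndir(r,d)\ge\max\{r,\lfloor d/2\rfloor+1\},\qquad
\nloc(r,d)\ge\max\{\sqrt r,\lfloor d/2\rfloor+1\}.
\end{equation}
We shall prove that both lower bounds are sharp up to absolute constant factors, and also up to additive terms depending only on $d$. We do not determine the exact values of the two functions.

\subsection{Main results}
We begin with the directional problem.

\begin{mainthm}[Theorem~\ref{thm:dir}]\label{A}
We have $\ndir(r,d)\le r+\lfloor d/2\rfloor$. The same size suffices if only symmetric matrices may be substituted for the variables.
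\end{mainthm}

Symmetric matrices form the original setting of \cite{CHSY03}. By \eqref{eq:lower}, the bound on $\ndir$ is an equality when $r=1$ or $d=1$.

The local problem is harder, since almost all $n^2$ entries of $f(A)$ have to impose independent conditions on $f$. For a subspace $V\subset\A$, let $\rho_V(n)$ be the largest rank of an evaluation map $V\to M_n(\F)$, $f\mapsto f(A)$. Clearly $\rho_V(n)\le\min\{\dim V,n^2\}$.

\begin{mainthm}[Theorem~\ref{thm:rank}]\label{B}
If $V$ consists of polynomials of degree at most $d$, then
\[
\rho_V(n)\ge\min\{\dim V,n^2\}-6dn .
\]
\end{mainthm}

An error term at least linear in $n$ is unavoidable already for $d=2$; see Example~\ref{ex:error}. When $\dim V$ is slightly smaller than $n^2$, the error can be removed altogether.

\begin{mainthm}[Corollary~\ref{cor:two}, Theorem~\ref{thm:loc}]\label{C}
For all $r,d\ge1$ we have
\begin{enumerate}
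\item $\nloc(r,d)\le 2\lceil\sqrt r\,\rceil+2d$;
\item $\nloc(r,d)\le \sqrt r+6d^3$;
\item $\nloc(r,d)\le \sqrt r+4d^{1/2}r^{1/4}+7d+5$.
\end{enumerate}
In particular, $\nloc(r,d)$ has order $\sqrt r+d$ uniformly in $r$ and $d$, and it equals $(1+o(1))\sqrt r$ whenever $d=o(\sqrt r)$.
\end{mainthm}

Thus a nontrivial relation $\sum_i c_i(A)f_i(A)=0$ on $M_n(\F)$, with independent $f_i$ of degree $o(n)$, needs at least $(1-o(1))n^2$ terms. In degree $n$, the Cayley--Hamilton identity has only $n+1$ terms.

The proofs use weighted shifts, on which a polynomial is evaluated along consecutive segments of a generic sequence of vectors. We join two such shifts by a generic off-diagonal block. The main steps are a separation lemma (Lemma~\ref{lem:sep}) and a symmetry argument showing that a nonscalar element of the kernel forces the image to be large (Proposition~\ref{prop:cycles}). This gives Theorem~\ref{C}(1). To remove the factor $2$, we realize both shifts as degenerations of a single tuple of matrices.

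Three standard devices enter along the way. We use the staircase of matrix units from the theory of polynomial identities, and the calculus of block triangular evaluations (cf.\ \cite{KVV14}). We also use the fact that the derivative of a generic linear map sends its kernel into its image, versions of which are familiar from the theory of locally linearly dependent operators (cf.\ \cite{BS99}).

\subsection{Organization}
Section~\ref{sec:generic} sets up notation and proves a lemma on sliding windows. Theorem~\ref{A} is proved in Section~\ref{sec:dir}. Section~\ref{sec:block} treats block triangular evaluations. In Section~\ref{sec:loc} we complete the proofs of Theorems~\ref{B} and~\ref{C}, and give applications to symmetric matrices and to traces.

\section{Generic evaluations}\label{sec:generic}

In this section we express matrix evaluations as sums over walks and record how their ranks behave. From now on $d\ge1$, and $V\subset\A$ is a subspace of dimension $r$ consisting of polynomials of degree at most $d$.

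\subsection{Walk expansions}
Let $\Omega$ be an extension field of $\F$, and put $V_\Omega=\Omega\otimes_\F V$. For a polynomial $f$ whose component of degree $e$ is $\sum c_{a_1\dots a_e}x_{a_1}\cdots x_{a_e}$, and for vectors $u_1,\dots,u_e\in\Omega^g$, set
\[
f[u_1,\dots,u_e]=\sum c_{a_1\dots a_e}\,(u_1)_{a_1}\cdots(u_e)_{a_e}.
\]
This multilinear form determines the component of degree $e$. We regard a $g$-tuple $A$ of matrices as a single matrix with entries in $\Omega^g$. Then
\begin{equation}\label{eq:walk}
f(A)_{ij}=\sum_{e\ge0}\ \sum_{i=i_0,i_1,\dots,i_e=j} f[A_{i_0i_1},\dots,A_{i_{e-1}i_e}].
\end{equation}

For tuples $T,S$ of square matrices and a tuple $\delta$ of matrices of the appropriate shape, define $\partial f(T,\delta,S)$ by
\begin{equation}\label{eq:block}
f\begin{pmatrix}T&\delta\\0&S\end{pmatrix}
=\begin{pmatrix}f(T)&\partial f(T,\delta,S)\\0&f(S)\end{pmatrix}.
\end{equation}
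For $f=x_{a_1}\cdots x_{a_e}$ it equals $\sum_c T_{a_1}\cdots T_{a_{c-1}}\delta_{a_c}S_{a_{c+1}}\cdots S_{a_e}$. Consequently, for invertible matrices $P,P'$ and an indeterminate $\eta$,
\begin{gather}
P\,\partial f(T,\delta,S)\,P'=\partial f(PTP^{-1},P\delta P',P'^{-1}SP'),\label{eq:conj}\\
f(A+\eta\Delta)\equiv f(A)+\eta\,\partial f(A,\Delta,A)\pmod{\eta^2}.\label{eq:taylor}
\end{gather}

\subsection{Generic ranks}
A family of vectors is \emph{generic} over a field if all their coordinates are algebraically independent over that field. We use the following facts about a matrix with polynomial entries. Its rank is unchanged by extending the field or renaming the indeterminates. Its rank does not increase under specialization, and it is attained by some specialization in any infinite field of definition.

In particular, evaluation at an $n\times n$ tuple over any extension $\Omega$ has rank at most $\rho_V(n)$ on $V_\Omega$. Taking direct sums shows that $\rho_V(n)$ is nondecreasing in $n$.

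\subsection{Sliding windows}
Let $N$ and $Y$ be finite-dimensional vector spaces over a field $E$. Let $\Phi(z_1,\dots,z_h)\colon N\to Y$ be a linear map whose matrix entries are polynomials over $E$ in the vector variables $z_1,\dots,z_h$, where $h\ge1$. Given a sequence $y_1,y_2,\dots$ of vectors generic over $E$, extend scalars and put
\[
\Phi_i=\Phi(y_i,\dots,y_{i+h-1}),\qquad
N_k=\bigcap_{i=1}^k\ker\Phi_i,\qquad
\sigma_k=\dim N_{k-1}-\dim N_k .
\]
Here $N_0$ is the whole space. The next lemma is modeled on the familiar stabilization argument for Krylov subspaces.

\begin{lemma}\label{lem:slide}
\begin{enumerate}
\item We have $\sigma_1\ge\sigma_2\ge\cdots$. In particular, $\sigma_k\le(\dim N)/k$.
\item Suppose that $\Phi(z_1,\dots,z_h)f$ is a nonzero polynomial for every nonzero $f\in N$. Then $N_k=0$ for all $k\ge\dim N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $\sigma_{k+1}$ is the rank of $\Phi_{k+1}$ on $N_k$. It is at most the rank of $\Phi_{k+1}$ on the larger space $\bigcap_{i=2}^k\ker\Phi_i$. Renaming $y_{i+1}$ as $y_i$ shows that the latter rank is $\sigma_k$. The second claim follows from $\sigma_1+\dots+\sigma_k\le\dim N$.

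(2) The hypothesis says that the coefficients of $\Phi$ have no common kernel, so it persists over extensions of $E$. The maps $\Phi_1,\Phi_{h+1},\Phi_{2h+1},\dots$ involve disjoint sets of indeterminates. The common kernel of the first few is defined over the field generated by their indeterminates. If it is nonzero, the next map does not vanish on it. Hence $N_k=0$ for large $k$.

If $\sigma_k=0$, then all later $\sigma_l$ vanish by (1), and so $N_{k-1}=0$. Thus the dimension drops at every step until it reaches zero.
\end{proof}

\section{Directional independence}\label{sec:dir}

In this section we prove Theorem~\ref{A} by computing one coefficient of a determinant. Put $\nu=\lfloor d/2\rfloor$.

\subsection{A filtration}
Let $B$ be upper bidiagonal with generic entries $B_{ii}=a_i$ and $B_{i,i+1}=t_i$. By \eqref{eq:walk} there are polynomials $\gamma_k(f)$, linear in $f$ and independent of $i$, such that
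\[
f(B)_{i,i+k}=\gamma_k(f)(a_i,t_i,a_{i+1},\dots,t_{i+k-1},a_{i+k}).
\]
Set $V_k=\{f\in V\mid\gamma_0(f)=\dots=\gamma_{k-1}(f)=0\}$, so that $V=V_0\supset V_1\supset\cdots$.

\begin{lemma}\label{lem:stair}
We have $V_{\nu+1}=0$.
\end{lemma}

\begin{proof}
An element $f\in V_{\nu+1}$ vanishes on the linear space of upper bidiagonal matrices of size $\nu+1$. Suppose $f\ne0$. Multilinearization gives a nonzero multilinear polynomial of some degree $e$, with $1\le e\le 2\nu+1$, which vanishes on this space. We may assume that it contains the monomial $x_1\cdots x_e$. Substitute for $x_1,\dots,x_e$ the first $e$ of the matrix units
\[
E_{11},\ E_{12},\ E_{22},\ E_{23},\ \dots,\ E_{\nu+1,\nu+1}.
\]
Their product is nonzero in this order and in no other, which is a contradiction.
\end{proof}

\subsection{A determinant}

\begin{theorem}\label{thm:dir}
Let $n\ge r+\nu$. There are a tuple $A$ of symmetric $n\times n$ matrices over $\F$ and a vector $v\in\F^n$ such that $f\mapsto f(A)v$ is injective on $V$.
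\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stair} we can choose a basis $f_1,\dots,f_r$ of $V$ and integers $0\le k_1\le\dots\le k_r\le\nu$ with the following property. For each $k$, the $f_c$ with $c$ in the interval $I_k=\{c\mid k_c=k\}$ lie in $V_k$ and give a basis of $V_k/V_{k+1}$.

Take $B$ of size $n$ and a generic vector $v=(v_1,\dots,v_n)$. Consider the $r\times r$ matrix
\[
M_{ic}=(f_c(B)v)_i=\sum_{l\ge k_c}f_c(B)_{i,i+l}\,v_{i+l}.
\]
We compute the coefficient of $\mu=\prod_{i=1}^r v_{i+k_i}$ in $\det M$.

A term of the determinant is given by a permutation $\pi$ and integers $l_i\ge k_{\pi(i)}$, and it carries the monomial $\prod_i v_{i+l_i}$. Suppose that this monomial is $\mu$. Comparing the sums of the subscripts gives $l_i=k_{\pi(i)}$ for all $i$. Comparing the sums of their squares then gives $\sum_i i\,k_{\pi(i)}=\sum_i i\,k_i$. By the rearrangement inequality, $k_{\pi(i)}=k_i$ for all $i$. The coefficient of $\mu$ is therefore
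\[
\prod_{k=0}^{\nu}\det\big(f_c(B)_{i,i+k}\big)_{i,c\in I_k}.
\]
Each factor is nonzero by Lemma~\ref{lem:slide}(2), applied to the span of the $f_c$ with $c\in I_k$, the map $\gamma_k$, and the vectors $y_i=(a_i,t_i)$. Hence $f\mapsto f(B)v$ is injective.

Now write $B=\Lambda+T$ as the sum of its diagonal and superdiagonal parts. For an indeterminate $\eps$, put $P=\diag(\eps,\eps^2,\dots,\eps^n)$ and $A=\Lambda+\eps(T+T^{\mathsf T})$. The matrices of $A$ are symmetric, and
\[
P\,f(A)\,P^{-1}v=f(B+\eps^2T^{\mathsf T})\,v .
\]
The right-hand side defines a map of rank $r$, because it does so at $\eps=0$. It remains to specialize $A$ and $P^{-1}v$ to $\F$.
\end{proof}

\section{Block triangular evaluations}\label{sec:block}

In this section we show that, for suitable weighted shifts $T$ and $S$, the block $\partial f(T,\delta,S)$ determines $f\in V$ up to a scalar once it has slightly more than $r$ entries.

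Fix $b>d$ and generic vectors $s_j$, for $j\in\Z/b$. Let $S$ be the cyclic shift whose only nonzero entries are $S_{j+1,j}=s_j$. In each statement below, $\Omega$ is the field generated over $\F$ by all the indeterminates which occur in it.

\subsection{A separation lemma}
For each $0\le p<d$, let $\mathbf t^p_1,\dots,\mathbf t^p_m$ be $p$-tuples of vectors taken from a sequence which is generic over $\F(s)$. We assume that, for each $p$, they are either $m$ consecutive windows of length $p$ in this sequence, or $m$ pairwise disjoint tuples without repeated entries.

\begin{lemma}\label{lem:sep}
Assume that $r\le m(b-d)$. Let $f\in V_\Omega$ satisfy
\begin{equation}\label{eq:sep}
f[\mathbf t^p_l,\,u,\,s_{j-1},\dots,s_{j-q}]=0
\end{equation}
for all $1\le l\le m$, $j\in\Z/b$, $u\in\F^g$, and $p,q\ge0$ with $p+q<d$. Then $f$ is a scalar.
\end{lemma}

\begin{proof}
Each equation \eqref{eq:sep} involves a single homogeneous component of $f$. Replacing $V$ by its projection to one degree, we may assume that $V$ is homogeneous of degree $e$, with $1\le e\le d$, and we must show that $f=0$. We prove by induction on $p=0,\dots,e$ the statement
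\[
(H_p)\qquad f[\underbrace{\,\cdot\,,\dots,\cdot\,}_{p},s_{j-1},\dots,s_{j-(e-p)}]=0\quad\text{for all }j\in\Z/b .
\]
The statement $(H_0)$ follows from \eqref{eq:sep} with $p=0$ and $q=e-1$, by linearity in $u$. The statement $(H_e)$ says that $f=0$.

Assume $(H_p)$ with $p<e$, and put $q=e-p-1$ and $k=b-d$. Let $Y$ be the space of $p$-linear forms on $\F^g$. Define
\[
\Phi(z_0,\dots,z_q)\colon V\to Y,\qquad f'\mapsto f'[\,\cdot\,,\dots,\cdot\,,z_0,\dots,z_q],
\]
and write $\Phi_j=\Phi(s_j,s_{j-1},\dots,s_{j-q})$. By $(H_p)$, we have $\Phi_jf=0$ for all $j$.

Fix $j$, and let
\[
N=\ker\Phi_{j-k+1}\cap\dots\cap\ker\Phi_{j-1}.
\]
The vectors $s_{j-k+1-q},\dots,s_j$ are distinct, since $k+q<b$. So $N$ is defined over the field generated by the $s_i$ with $i\ne j$. By Lemma~\ref{lem:slide}(1), the rank of $\Phi_j$ on $N$ is at most $r/k\le m$.

Let $u$ be a new vector, generic over $\Omega$. Renaming $s_j$ as $u$, we see that
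\[
N'=\Phi(u,s_{j-1},\dots,s_{j-q})(N)
\]
is a space of $p$-linear forms of dimension at most $m$, defined over $E=\F(s,u)$. The entries of the tuples $\mathbf t^p_l$ are generic over $E$. Therefore no nonzero element of $N'$ vanishes at all of $\mathbf t^p_1,\dots,\mathbf t^p_m$, even after scalars are extended to $\Omega(u)$. This is trivial for $p=0$, and it is Lemma~\ref{lem:slide}(2) for $p>0$. In the case of disjoint tuples, that lemma is applied with $h=1$ and $y_l=\mathbf t^p_l$.

Since $f$ lies in $N$ after extension of scalars, the form $\Phi(u,s_{j-1},\dots,s_{j-q})f$ lies in $N'$ after extension of scalars. It vanishes at every $\mathbf t_l^p$ by \eqref{eq:sep}, so it is zero. As $u$ is generic over $\Omega$ and $j$ is arbitrary, this proves $(H_{p+1})$.
\end{proof}

\subsection{Two cycles}
Let $t_i$ and $\delta_{ij}$, for $i,j\in\Z/b$, be further generic vectors. Let $T$ be the cyclic shift whose only nonzero entries are $T_{i,i+1}=t_i$. Put $\psi(f)=\partial f(T,\delta,S)$. By \eqref{eq:walk},
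\begin{equation}\label{eq:psi}
\psi_{ij}(f)=\sum_{p+q<d}f[t_i,\dots,t_{i+p-1},\,\delta_{i+p,j+q},\,s_{j+q-1},\dots,s_j].
\end{equation}

\begin{proposition}\label{prop:cycles}
If $r\le(b-d)^2$, then the kernel of $\psi$ on $V_\Omega$ consists of scalars.
\end{proposition}

\begin{proof}
Let $K$ be the kernel and $W$ the image of $\psi$. For $u\in\F^g$, write
\[
\lambda^{pq}_{ij}(f;u)=f[t_{i-p},\dots,t_{i-1},\,u,\,s_{j-1},\dots,s_{j-q}].
\]
Let $D$ be the derivation of $\Omega$ which differentiates with respect to $\delta_{ij}$ in the direction $u$. It acts on $V_\Omega$ through the coefficients. For $f\in K$, applying $D$ to $\psi(f)=0$ gives
\begin{equation}\label{eq:tangent}
\sum_{p+q<d}\lambda^{pq}_{ij}(f;u)\,E_{i-p,j-q}=-\psi(Df)\in W .
\end{equation}

Let $\Sigma_{ij}$ be the set of pairs $(p,q)$ for which $\lambda^{pq}_{ij}$ does not vanish on $K\times\F^g$. We claim that $\Sigma_{ij}$ is independent of $(i,j)$. Let $\tau$ be the automorphism of $\Omega$ which fixes $\F(s)$ and sends $t_i\mapsto t_{i+1}$ and $\delta_{ij}\mapsto\delta_{i+1,j}$. It acts semilinearly on $V_\Omega$, and
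\[
\tau(\psi_{ij}(f))=\psi_{i+1,j}(\tau f),\qquad
\tau(\lambda^{pq}_{ij}(f;u))=\lambda^{pq}_{i+1,j}(\tau f;u).
\]
Hence $\tau K=K$ and $\Sigma_{i+1,j}=\Sigma_{ij}$. Shifting $s_j$ and the second index of $\delta_{ij}$ gives $\Sigma_{i,j+1}=\Sigma_{ij}$ in the same way. This proves the claim, and we write $\Sigma$ for the common set.

Suppose that $K$ contains a nonscalar element. Then $\Sigma\ne\varnothing$, by Lemma~\ref{lem:sep} with $m=b-d$ and $\mathbf t_l^p=(t_{l-p},\dots,t_{l-1})$. These windows involve fewer than $b$ consecutive indices, so they do not wrap around the cycle.

Let $(p,q)$ be the lexicographically least element of $\Sigma$, and identify $\Z/b$ with $\{1,\dots,b\}$. For each $(i,j)$ with $d\le i,j\le b$, choose $f\in K$ and $u\in\F^g$ with $\lambda^{pq}_{ij}(f;u)\ne0$. The lexicographically last nonzero entry of the matrix \eqref{eq:tangent} is then in position $(i-p,j-q)$. These positions are distinct for distinct $(i,j)$. Therefore
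\[
\dim W\ge(b-d+1)^2>r,
\]
which is impossible.
\end{proof}

\begin{corollary}\label{cor:two}
We have $\nloc(r,d)\le2\lceil\sqrt r\,\rceil+2d$.
\end{corollary}

\begin{proof}
Take $b=\lceil\sqrt r\,\rceil+d$. If $f\in V_\Omega$ vanishes at the block triangular tuple in \eqref{eq:block}, then $f$ is a scalar by Proposition~\ref{prop:cycles}, and hence zero. Thus $\rho_V(2b)=r$.
\end{proof}

\subsection{Short paths and a cycle}
We shall also need a variant in which $T$ is replaced by $m$ disjoint paths with $d$ vertices each. Let $w^l_p$ and $\delta^l_{p,j}$ be vectors generic over $\F(s)$, and put
\begin{equation}\label{eq:chi}
\chi_{lj}(f)=\sum_{p+q<d}f[w^l_1,\dots,w^l_p,\,\delta^l_{p,j+q},\,s_{j+q-1},\dots,s_j]
\end{equation}
for $1\le l\le m$ and $j\in\Z/b$.

\begin{proposition}\label{prop:paths}
If $r\le m(b-d)$, then the kernel of $\chi=(\chi_{lj})$ on $V_\Omega$ consists of scalars.
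\end{proposition}

\begin{proof}
Let $K$ be the kernel and $W$ the image of $\chi$, and write
\[
\lambda^{pq}_{lj}(f;u)=f[w^l_1,\dots,w^l_p,\,u,\,s_{j-1},\dots,s_{j-q}].
\]
Differentiating $\chi(f)=0$ with respect to $\delta^l_{p,j}$ shows that
\begin{equation}\label{eq:tangent2}
\sum_{q<d-p}\lambda^{pq}_{lj}(f;u)\,E_{l,j-q}\in W\qquad(f\in K,\ u\in\F^g).
\end{equation}
The space $K$ is stable under the automorphisms of $\Omega$ which permute the indices $l$ or shift the indices $j$. So the set $\Sigma$ of pairs $(p,q)$ for which $\lambda^{pq}_{lj}$ does not vanish on $K\times\F^g$ is independent of $(l,j)$.

If $K$ contains a nonscalar element, then $\Sigma\ne\varnothing$ by Lemma~\ref{lem:sep} for disjoint tuples. Let $(p,q)$ be its lexicographically least element. For each $l$ and each $d\le j\le b$, formula \eqref{eq:tangent2} gives an element of $W$ which is supported in row $l$ and has its last nonzero entry in column $j-q$. Thus $\dim W\ge m(b-d+1)>r$, a contradiction.
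\end{proof}

\section{Local independence}\label{sec:loc}

In this section we obtain most of the functionals $\psi_{ij}$ for cycles of length $n$ from a single tuple of size $n$, instead of $2n$. We then deduce Theorems~\ref{B} and~\ref{C}.

\subsection{A degeneration}
Let $n=km>d$, with $k,m\ge1$. Arrange the indices $1\le i\le n$ in a grid by writing
\[
i=(\alpha(i)-1)m+\beta(i),\qquad 1\le\alpha(i)\le k,\quad 1\le\beta(i)\le m .
\]
Call a pair $(i,j)$ \emph{good} if
\[
\beta(i)\le m-d+1,\qquad \beta(j)\le m-d+1,\qquad |\beta(i)-\beta(j)|>d .
\]
Each of the first two conditions fails for at most $(d-1)kn$ pairs, and the third fails for at most $(2d+1)kn$ pairs. Hence
\begin{equation}\label{eq:bad}
\#\{\text{pairs which are not good}\}\le(4d-1)kn .
\end{equation}
Below, $\psi_{ij}$ denotes the functional \eqref{eq:psi} for cycles of length $n$.

\begin{proposition}\label{prop:degen}
\begin{enumerate}
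\item The family $\{\psi_{ij}\mid(i,j)\text{ good}\}$ has rank at most $\rho_V(n)$ on $V_\Omega$.
\item Let $k=d$ and $b>d$. Form the functionals $\chi_{lj}$ of \eqref{eq:chi}, for $1\le l\le m$ and $j\in\Z/b$, from indeterminates independent of those in $\psi$. Together with the family in \textup{(1)}, they have rank at most $\rho_V(n+b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_0,S_0,R$ be the $n\times n$ tuples whose only nonzero entries are the generic vectors
\begin{align*}
(T_0)_{i,i+1}&=t_i,\quad (S_0)_{i+1,i}=s_i &&\text{for }\beta(i)<m,\\
R_{i,i+m}&=w^{\beta(i)}_{\alpha(i)}&&\text{for }\alpha(i)<k .
\end{align*}
Let $\eps,\eta$ be indeterminates, and put
\[
A_0=\eps(T_0+S_0+R),\qquad P=\diag(\eps^{\beta(i)}),\qquad Q=\diag(\eps^{\alpha(i)}).
\]
The following conjugates of $A_0$ are polynomial in $\eps$, and modulo $\eps$ we have
\begin{equation}\label{eq:limits}
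PA_0P^{-1}\equiv T_0,\qquad P^{-1}A_0P\equiv S_0,\qquad QA_0Q^{-1}\equiv R .
\end{equation}

(1) Set $A=A_0+\eta P^{-1}\delta P^{-1}$, and let $(i,j)$ be good. A step along a nonzero entry of $A_0$ changes $\beta$ by at most $1$, so $f(A_0)_{ij}=0$ for $f\in V$. Therefore
\[
\eta^{-1}\eps^{\beta(i)+\beta(j)}f(A)_{ij}
\]
is polynomial in $\eta$. By \eqref{eq:taylor} and \eqref{eq:conj}, its value at $\eta=0$ is
\[
\partial f(PA_0P^{-1},\delta,P^{-1}A_0P)_{ij}.
\]
This is polynomial in $\eps$, and by \eqref{eq:limits} its value at $\eps=0$ is $\partial f(T_0,\delta,S_0)_{ij}$. Since $\beta(i)+d-1\le m$ and $\beta(j)+d-1\le m$, every vector $t_{i'}$ or $s_{j'}$ occurring in \eqref{eq:psi} is an entry of $T_0$ or $S_0$. So the last value is $\psi_{ij}(f)$. Rescaling functionals preserves their rank and specializing does not increase it, which proves (1).

(2) Let $S'$ be the cyclic shift of size $b$ used to form $\chi$. Let $\delta'$ be the $n\times b$ tuple with entries $\delta'_{ij}=\delta^{\beta(i)}_{\alpha(i)-1,j}$. Consider
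\[
\widetilde A=\begin{pmatrix}A&Q^{-1}\delta'\\0&S'\end{pmatrix}.
\]
The upper left block of $f(\widetilde A)$ is $f(A)$, which we treat as in (1). The upper right block, multiplied on the left by $Q$, is $\partial f(QAQ^{-1},\delta',S')$. The same two specializations, first $\eta=0$ and then $\eps=0$, turn it into $\partial f(R,\delta',S')$. Since $k=d$, the entry of this matrix in position $(l,j)$ is $\chi_{lj}(f)$ for $1\le l\le m$.
\end{proof}

\subsection{Maximal rank}

\begin{theorem}\label{thm:rank}
For $n>d$ we have
\begin{equation}\label{eq:rank}
\rho_V(n)\ge\min\{r,(n-d)^2\}-4dn .
\end{equation}
Consequently, $\rho_V(n)\ge\min\{r,n^2\}-6dn$ for all $n$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:cycles} to a subspace of $V$ of dimension $\min\{r,(n-d)^2\}$. It shows that the family of all $\psi_{ij}$ has rank at least $\min\{r,(n-d)^2\}-1$. Take $k=1$. By \eqref{eq:bad}, keeping only the good pairs lowers the rank by at most $(4d-1)n$. Now \eqref{eq:rank} follows from Proposition~\ref{prop:degen}(1). The last assertion follows from $(n-d)^2\ge n^2-2dn$ when $n>d$, and it is trivial when $n\le d$.
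\end{proof}

\begin{example}\label{ex:error}
Let $V$ be spanned by the commutators $[x_1,x_a]$, for $2\le a\le n^2+1$. Its values lie in the image of $\operatorname{ad}A_1$, so $\rho_V(n)\le n^2-n$, although $\dim V=n^2$ and $d=2$. At the other extreme, let $V$ be spanned by $n^2$ standard polynomials of degree $d=2n$ in disjoint sets of variables. Then $\rho_V(n)=0$, and the error is $dn/2$.
\end{example}

\subsection{The size needed for injectivity}

\begin{theorem}\label{thm:loc}
We have
\[
\nloc(r,d)\le\sqrt r+6d^3
\qquad\text{and}\qquad
\nloc(r,d)\le\sqrt r+4d^{1/2}r^{1/4}+7d+5 .
\]
\end{theorem}

\begin{proof}
For the first bound, put $k=d$, $m=\lceil\sqrt r/d\,\rceil+1$ and $n=dm$. Then $\sqrt r+d\le n<\sqrt r+2d$. By Proposition~\ref{prop:cycles}, the common kernel of all the $\psi_{ij}$ consists of scalars. By \eqref{eq:bad}, the common kernel of the $\psi_{ij}$ with $(i,j)$ good is therefore the direct sum of a space of scalars and a space $V'$ with
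\[
\dim V'\le(4d-1)dn=(4d-1)d^2m .
\]
We may take $V'$ to be defined over $\F'=\F(t,s,\delta)$.

Put $b=(4d-1)d^2+d$, and apply Proposition~\ref{prop:paths} to $V'$ over the ground field $\F'$. It follows that the common kernel of the family in Proposition~\ref{prop:degen}(2) is exactly the space of scalars in $V_\Omega$. That family was obtained by rescaling and specializing off-diagonal entries of $f(\widetilde A)$. These entries vanish on scalars and have at least the rank of the family, so their common kernel also consists of scalars. A nonzero scalar does not vanish at $\widetilde A$. Hence $\rho_V(n+b)=r$, and
\[
n+b<\sqrt r+4d^3-d^2+3d\le\sqrt r+6d^3 .
\]

For the second bound, put $n_1=\lceil\sqrt r\,\rceil+d$. By \eqref{eq:rank}, there is a tuple $A^{(1)}$ of size $n_1$ over $\F$ whose evaluation map on $V$ has a kernel of dimension at most $4dn_1$. By Corollary~\ref{cor:two}, evaluation is injective on this kernel at some tuple $A^{(2)}$ of size
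\[
n_2\le4\sqrt{dn_1}+2d+2 .
\]
Evaluation at $A^{(1)}\oplus A^{(2)}$ is then injective on $V$. Finally, $n_1\le\sqrt r+d+1$ and $\sqrt{dn_1}\le d^{1/2}r^{1/4}+d+\frac12$, which gives the stated bound on $n_1+n_2$.
\end{proof}

\subsection{Applications}
We first pass to symmetric matrices.

\begin{corollary}
Assume that $\operatorname{char}\F\ne2$ and $n\ge2\,\nloc(r,d)$. Then evaluation at some tuple of symmetric $n\times n$ matrices is injective on $V$.
\end{corollary}

\begin{proof}
We may assume that $n=2\,\nloc(r,d)$. Let $A$ be a tuple of size $n/2$ at which evaluation is injective. The matrices $\diag(A_a,A_a^{\mathsf T})$ are self-adjoint for the symmetric form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Over the algebraic closure of $\F$ they are therefore simultaneously conjugate to symmetric matrices. So evaluation is injective at a generic symmetric tuple, and hence at one defined over $\F$.
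\end{proof}

The second application concerns invariants of matrices.

\begin{corollary}\label{cor:trace}
Assume that $\operatorname{char}\F=0$. Let $f_1,\dots,f_r$ have degree at most $d$ and be linearly independent modulo $\F+[\A,\A]$. If $n\ge\nloc(r,d)$, then the functions $\tr f_1,\dots,\tr f_r$ on $M_n(\F)^g$ are algebraically independent.
\end{corollary}

\begin{proof}
Let $c_a\colon\A\to\A$ be the cyclic derivative, which sends a word $w$ to $\sum_{w=w'x_aw''}w''w'$. The differential of $\tr f$ at $A$ is $\Delta\mapsto\sum_a\tr(\Delta_a\,c_a(f)(A))$. For $f$ homogeneous of degree $e$, we have $\sum_a x_ac_a(f)\equiv ef$ modulo $[\A,\A]$. Hence, with new variables $x_1',\dots,x_g'$, the polynomials $\sum_a x_a'\,c_a(f_i)$ are linearly independent.

These polynomials have degree at most $d$, so they have independent values at some pair $(A,A')$ of $n\times n$ tuples. The tuples $(c_a(f_i)(A))_a$ are then independent, and so are the differentials of the $\tr f_i$ at $A$. The Jacobian criterion completes the proof.
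\end{proof}

\begin{remark}
The invariants of two $n\times n$ matrices have transcendence degree $n^2+1$, and there are $r$ cyclically inequivalent nonempty words in two letters of length $O(\log r)$. Thus the size $(1+o(1))\sqrt r$ given by Corollary~\ref{cor:trace} for $d=o(\sqrt r)$ cannot be lowered in general.
\end{remark}

\end{document}
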